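# Capillary geodesics on convex disks: the sharp curvature threshold and a one-sided lasso criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Riemannian disk with convex boundary and $\int K^+<2\pi-2\theta$ contains two embedded geodesics with contact angle $\theta\in(0,\pi/2)$. Both the constant and the number two are optimal. This proves a conjecture of D. Ko in a stronger form. For strictly convex disks with no curvature assumption, we show that existence can fail only if $\theta$ lies between the angles of critical geodesic lassos. In particular, every such disk has two embedded capillary geodesics for all $\theta$ near $\pi/2$. The two main theorems allow the contact angle to vary along the boundary.

## 1. Introduction

Let $D$ be a smooth compact Riemannian disk with Gauss curvature $K$ and boundary geodesic curvature $\kappa$. Put $K^+=\max(K,0)$. Let $\theta:\partial D\to(0,\pi/2)$ be smooth.

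An *arc* is a constant-speed $C^1$ embedding $[0,1]\to D$ that meets $\partial D$ exactly at its endpoints, and does so transversally. A *$\theta$-chord* is a geodesic arc that cuts off a region whose interior angle at each endpoint $p$ is $\theta(p)$. For constant $\theta$ these are the capillary embedded geodesics of [K1]. We count them by their images.

A *lasso* is a simple geodesic loop based at a boundary point and otherwise lying in the interior. It is *critical* if its two ends make the same acute angle with the two opposite directions of $\partial D$. We call this the *angle* of the critical lasso.

### Previous results

For constant $\theta$ and $\kappa>0$, Ko [K1] proved that two $\theta$-chords exist in each of the following cases.

* $K\ge0$ and $\int_{\partial D}\kappa\ge\pi$ (Theorem 1.1 there). He notes that $\int_DK^+\le\pi$ also suffices.
* More generally, there is no critical lasso of length at most twice the second min-max width (Theorem 1.5 there). In this case he also obtained Morse index bounds.

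He conjectured, in the introduction of [K1], that if $K\ge0$, $\kappa>0$ and $\int\kappa\ge k_0$ with $k_0\in(0,\pi)$, then a $\theta$-chord exists for every $\theta<k_0/2$. To my knowledge these are the best results for $\theta<\pi/2$, and the conjecture has remained open. For the angle $\pi/2$, Ko [K2] proved that two embedded orthogonal chords exist whenever $\kappa>0$; see Beach [B] for length bounds.

### New results

**Theorem A.** *Suppose that $\kappa\ge0$ and*
$$\int_DK^+<2\pi-2\max\theta .$$
*Then $D$ contains at least two $\theta$-chords.*

Under the hypotheses of Ko's conjecture, Gauss–Bonnet gives $\int K^+\le2\pi-k_0<2\pi-2\theta$. So the conjecture holds, with two chords instead of one. Moreover, $K$ may change sign, the convexity need not be strict, and $\theta$ need not be constant.

To state the second theorem, orient $D$ and identify $\partial D$ with $\mathbb R/P\mathbb Z$ by positively oriented arclength. Let $\mathcal E$ be the space of arcs with the $C^1$ topology. An arc has a length $\ell$, an initial point $x$, and a final point $y=x+\delta$ with $0<\delta<P$. Put
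$$Q=\int_{\partial D}\cos\theta,\qquad F=\ell-\int_x^{x+\delta}\cos\theta,\qquad L^\theta=F+Q .$$
Then $L^\theta$ is the capillary functional of [K1], and its critical points are the $\theta$-chords. Index and nullity refer to its second variation.

A *sweepout* is a continuous map $\Phi:S^1\times(0,1)\to\mathcal E$ such that:

* $s\mapsto x(\Phi(s,t))$ has degree one;
* uniformly in $s$, $(\ell,\delta)\to(0,0)$ as $t\to0$ and $(\ell,\delta)\to(0,P)$ as $t\to1$.

The straight chords of a round disk, transported by a diffeomorphism, give an example. Set $W=\inf_\Phi\sup L^\theta\circ\Phi$. This is the second width of [K1], taken over $C^1$-continuous families.

**Theorem B.** *Let $\kappa>0$. Consider the critical lassos with length in $(Q,W]$, and suppose that one of the following holds:*

1. *each of them has angle greater than the value of $\theta$ at its base point;*
2. *each of them has angle less than the value of $\theta$ at its base point.*

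*Then for every $\varepsilon>0$ there are two distinct $\theta$-chords $\gamma_1,\gamma_2$ with*
$$Q<L^\theta(\gamma_1)\le L^\theta(\gamma_2)<W+\varepsilon,\qquad \operatorname{ind}\gamma_n\le n\le\operatorname{ind}\gamma_n+\operatorname{nul}\gamma_n\quad(n=1,2).$$
*Either $L^\theta(\gamma_1)<L^\theta(\gamma_2)$, or every boundary point is the initial point of a $\theta$-chord.*

Thus critical lassos need not be excluded, as they are in [K1]. It is enough that their angles lie on one side of $\theta$. If $\kappa>0$, the hypothesis of Theorem A implies case 1, by Lemma 1(d) below. So the index bounds hold in the whole conjectured range.

**Corollary C.** *For every disk with $\kappa>0$ there is a compact interval $J\subset(0,\pi/2)$ such that two $\theta$-chords exist for every constant $\theta\in(0,\pi/2)\setminus J$.*

Section 5 shows that the strict inequalities in the hypotheses of Theorems A and B cannot be relaxed, and that there may be exactly two $\theta$-chords.

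The proof of Theorem A is an elementary shooting argument. The proof of Theorem B is independent of it and variational. Like [K1], it uses long-time existence of curve shortening flow with fixed endpoints.

## 2. Chords and lassos

From now on $\kappa\ge0$, and we regard $D$ as a domain in a closed surface $M$. Let $T$ be the positive unit tangent of $\partial D$ and $\nu$ the inward unit normal.

A *chord* is a geodesic segment in $D$, possibly with self-intersections, that meets $\partial D$ exactly at its ends $x,y$, and does so transversally. In the unit-speed parametrization, define $\alpha,\beta\in(0,\pi)$ by
$$\gamma'(0)=\cos\alpha\,T+\sin\alpha\,\nu,\qquad \gamma'(\ell)=\cos\beta\,T-\sin\beta\,\nu .$$
A chord is *simple* if it is injective. In that case $\alpha$ and $\beta$ are the interior angles of the region on its right. So the $\theta$-chords, suitably oriented, are the simple chords with $\alpha=\theta(x)$ and $\beta=\theta(y)$.

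Reversal replaces $(\alpha,\beta)$ by $(\pi-\beta,\pi-\alpha)$. Since $\theta<\pi/2$, different oriented $\theta$-chords have different images. A lasso is critical exactly when $\alpha=\beta$, and its angle is then $\min(\alpha,\pi-\alpha)$.

We identify a chord with its initial data $(x,\alpha)$ in the annulus $A=\partial D\times(0,\pi)$. By transversality the chords form an open subset of $A$, on which $\ell,y,\beta$ are smooth. The map $S(x,\alpha)=(y,\beta)$ is a diffeomorphism onto its image, since it is inverted by following geodesics backwards. The simple chords form an open subset $U$. The first variation formula reads
$$d\ell=\cos\beta\,dy-\cos\alpha\,dx. \tag{1}$$

**Lemma 1.**

*(a) A geodesic segment in $D$ that is tangent to $\partial D$ at some point lies in $\partial D$. If $\kappa>0$, there is no such segment of positive length.*

*(b) A chord has only transversal self-intersections. In particular, every lasso has $\alpha+\beta\ne\pi$, and a chord that is a $C^1$ limit of arcs or of lassos is simple or a lasso.*

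*(c) If simple chords $\gamma_j$ converge to a lasso, then $\delta(\gamma_j)\to P$ if the lasso has $\alpha+\beta<\pi$, and $\delta(\gamma_j)\to0$ if it has $\alpha+\beta>\pi$.*

*(d) Every lasso satisfies $\alpha+\beta\ge2\pi-\int_DK^+$.*

*Proof.* (a) Let $\rho$ be the distance to $\partial D$. Since $\kappa\ge0$, we have $\operatorname{Hess}\rho\le C\rho$ near $\partial D$. Along the geodesic, therefore, $\rho\ge0$ and $\rho''\le C\rho$. At a tangency $\rho=\rho'=0$, and Gronwall's inequality gives $\rho\equiv0$.

(b) Suppose $\gamma(s)=\gamma(t)$ with $s<t$. If $\gamma'(s)=-\gamma'(t)$, the geodesic retraces itself and has zero velocity at $(s+t)/2$. If $\gamma'(s)=\gamma'(t)$, then $\gamma'(t-s)=\gamma'(0)$ is an inward vector at a boundary point. Both are impossible. The last assertion follows because interior transversal crossings persist under $C^1$ perturbation.

(c) Use boundary normal coordinates $(z,\rho)$ near the base point. The initial and final pieces of $\gamma_j$ are disjoint graphs $z=f_j(\rho)$ and $z=g_j(\rho)$ over a fixed small interval $[0,\rho_0]$. Their limits have slopes $\cot\alpha$ and $\cot(\pi-\beta)$ at $0$.

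If $\alpha+\beta<\pi$, then $f_j(\rho_0)>g_j(\rho_0)$ for large $j$, and hence $f_j(0)>g_j(0)$. So $y_j$ lies just behind $x_j$, and $\delta\to P$. In the other case the inequalities are reversed.

(d) The disk enclosed by the lasso has interior angle $|\pi-\alpha-\beta|$. By Gauss–Bonnet its total curvature is $\pi+|\pi-\alpha-\beta|\ge2\pi-\alpha-\beta$. ∎

## 3. Proof of Theorem A

**Lemma 2.** *If $\int_DK^+<2\pi$, the lengths of simple chords and lassos are bounded.*

*Proof.* Choose an open disk $D'\supset D$ in $M$ and $\epsilon>0$ with $\int_{D'}K^+<2\pi-4\epsilon$. Suppose that $\gamma_j$ are unit-speed simple chords or lassos with lengths $\ell_j\to\infty$.

The unit tangent bundle of $D$ is compact. So, after passing to a subsequence, there are three times in $[1,\ell_j-1]$, at mutual distance at least $1$, at which the velocities of $\gamma_j$ converge to the same vector $v\in T_pD$. Let $\tau_j\subset D'$ be the geodesic segment of length $r_j$ centered at $p$ and perpendicular to $v$. If $r_j\to0$ slowly enough, then $\gamma_j$ meets $\tau_j$ near each of the three times.

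For large $j$, every intersection of $\gamma_j|_{[1/2,\ell_j-1/2]}$ with $\tau_j$ is within $\epsilon$ of being orthogonal. Otherwise, subarcs centered at offending intersections would subconverge to a geodesic through $p$ transversal to $v$. This would force $\gamma_j$ to cross itself.

Fix such a $j$ and take three intersections that are consecutive along $\gamma_j$. They bound two adjacent subarcs $\sigma_1,\sigma_2$ whose interiors miss $\tau_j$. Each $\sigma_i$, together with the part of $\tau_j$ between its ends, bounds a disk $\Delta_i\subset D'$.

By Gauss–Bonnet, $\int_{\Delta_i}K$ is the sum of the two interior angles of $\Delta_i$. Each angle is within $\epsilon$ of $\pi/2$ or of $3\pi/2$. The second possibility would give $\int_{\Delta_i}K\ge2\pi-2\epsilon$. So all four corners are convex, and $\int_{\Delta_i}K\ge\pi-2\epsilon$.

At a convex corner, the prolongations of both sides start outside the disk. The components of $\tau_j\setminus\partial\Delta_1$ and the interior of $\sigma_2$ are such prolongations, and they do not meet $\partial\Delta_1$. Hence they lie outside $\Delta_1$. The same holds with the indices exchanged. Thus neither boundary enters the interior of the other disk, and the disks are different. Their interiors are therefore disjoint. This gives $\int_{D'}K^+\ge2\pi-4\epsilon$, a contradiction. ∎

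Now assume the hypotheses of Theorem A. Consider a point of $A$ that is a limit of simple chords. By Lemma 2 these chords subconverge to a geodesic segment in $D$ ending on $\partial D$. The limit starts transversally, so it has positive length and is a chord by Lemma 1(a). Lemma 1(b) and (d) now give two facts:

* **(P1)** Every point of the boundary of $U$ in $A$ is a lasso.
* **(P2)** No lasso satisfies both $\alpha\le\theta(x)$ and $\beta\le\theta(y)$.

**Step 1.** *If some simple chord has $\alpha=\theta(x)$ and $\beta<\theta(y)$, then there are two $\theta$-chords.*

Let $\Gamma\subset A$ be the graph $\{\alpha=\theta(x)\}$.

Suppose first that $\Gamma\not\subset U$. The component of $\Gamma\cap U$ containing the given chord is an open interval. By (P1) its two ends, which may coincide, are lassos. By (P2), $\beta-\theta(y)>0$ at both ends. This function is negative at the given chord, so it vanishes at two different points of the interval. These points are $\theta$-chords.

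Suppose next that $\Gamma\subset U$. Here we use the classical area argument of Poincaré and Birkhoff. The map $x\mapsto y$ along $\Gamma$ has no fixed point, so it has degree one. Hence $S(\Gamma)$ is an embedded circle in $A$ homotopic to $\Gamma$. Integrating (1) over $\Gamma$ gives
$$\int_{S(\Gamma)}(1-\cos\beta)\,dy=\int_\Gamma(1-\cos\alpha)\,dx .$$
By Stokes' theorem, the regions of $A$ below $\Gamma$ and below $S(\Gamma)$ have the same area for the measure $\sin\alpha\,dx\,d\alpha$. If the two circles had at most one common point, one region would contain the other and have larger area. So they have at least two common points, and the preimages of these under $S$ are $\theta$-chords. This proves Step 1.

Reversing both the orientation of $D$ and the direction of the chords interchanges $(x,\alpha)$ with $(y,\beta)$. So the conclusion of Step 1 also holds if some simple chord has $\alpha<\theta(x)$ and $\beta=\theta(y)$.

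**Step 2.** By Gauss–Bonnet $\int\kappa>0$, so $\kappa>0$ on some boundary interval. Fix $x$ in this interval. Along the geodesic with data $(x,\alpha)$, the signed distance to $\partial D$ is
$$t\sin\alpha-\tfrac12\kappa(x)t^2\cos^2\alpha+O(t^3).$$
For small $\alpha$ this geodesic is therefore a chord of length $O(\alpha)$. It is simple, and $\beta\to0$ as $\alpha\to0$. So the set
$$I=\{\alpha\in(0,\theta(x)):\ (x,\alpha)\in U,\ \beta<\theta(y)\}$$
is nonempty.

Let $\alpha_*=\sup I$. By (P1), $(x,\alpha_*)$ is a simple chord or a lasso. It satisfies $\alpha_*\le\theta(x)$ and $\beta\le\theta(y)$, so it is simple by (P2). Since $U$ is open, at least one of these two inequalities is an equality.

If exactly one is an equality for some $x$ in our interval, Step 1 finishes the proof. Otherwise every $x$ in the interval is the initial point of a $\theta$-chord. ∎

## 4. Proof of Theorem B

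In this section $\kappa>0$. By Lemma 1(a) and (b), the simple chords with $\ell\le C$ and with $\delta$ in a given compact subset of $(0,P)$ form a compact set. For a chord, put
$$a=\cos\alpha-\cos\theta(x),\qquad b=\cos\beta-\cos\theta(y).$$
At a simple chord the first variation of $F$ is $b\,dy-a\,dx$. When $a=b$ it equals $a\,d\delta$.

The idea is as follows. In case 2, one can decrease $F$ while moving away from the end $\delta=P$. In case 1, one can decrease $F$ while moving towards that end. We then treat the whole end as an exit set, in the sense of Conley, and do min-max relative to it.

### 4.1. Behavior near the ends

As $\delta\to0$, we have $\operatorname{dist}(x,x+\delta)/\delta\to1$ uniformly, whereas $\max\cos\theta<1$. So there are $\delta_0\in(0,P/2)$ and $m>0$ such that
$$F\ge3m\quad\text{on }\{\delta=\delta_0\}\subset\mathcal E. \tag{2}$$
Put $w=W-Q$. Every sweepout meets $\{\delta=\delta_0\}$, so $w\ge3m$.

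**Lemma 3.** *For all sufficiently small $\eta_0>0$, every simple chord with $m\le F\le w+3\eta_0$ and $a=b$ satisfies the following:*

* *if $\delta\le\eta_0$, then $a<0$;*
* *if $\delta\ge P-\eta_0$, then $a<0$ in case 1 and $a>0$ in case 2.*

*Proof.* Otherwise take a sequence of counterexamples with $\eta_0\to0$. Their lengths are bounded and at least $m$. By Lemma 1, a subsequence converges to a lasso. The limit has $a=b$ and $x=y$, so $\alpha=\beta$.

If $\delta\to0$, Lemma 1(c) gives $\alpha>\pi/2$, so $a<0$ in the limit. If $\delta\to P$, then $\alpha<\pi/2$, and the length of the lasso is $\lim F+Q\in[Q+m,W]$. The hypothesis of Theorem B then gives the asserted strict sign of $a$ in the limit. In both cases the sign also holds far along the sequence, a contradiction. ∎

Fix such an $\eta_0<\min(\delta_0,m,\varepsilon/2)$, and a sweepout with $\sup F<w+\eta_0$. Restrict the sweepout to a compact annulus $S^1\times[t_0,1-t_0]$. For small $t_0$ we have $F<m$ on both boundary circles, $\delta<\delta_0$ on the first, and $\delta>\delta_0$ on the second. Choose $\eta\in(0,\eta_0)$ such that $\eta<\delta<P-\eta$ on this compact family.

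Define a number $\delta_1$ and sets $Z\subset X\subset\mathcal E$ by
$$\begin{array}{llll}
\text{case 1:}&\delta_1=P-\eta_0,&X=\{\delta\ge\eta\},&Z=\{\delta>\delta_1\};\\
\text{case 2:}&\delta_1=P-\eta,&X=\{\eta\le\delta\le\delta_1\},&Z=\emptyset .
\end{array}$$
In both cases $X\setminus Z=\{\eta\le\delta\le\delta_1\}$. Let
$$Y=\{\gamma\in X:F(\gamma)<m\}\cup Z.$$
This set is open in $X$ and misses $\{\delta=\delta_0\}$.

To obtain the index bounds we allow a perturbation. For $\lambda\in\mathbb R^3$ let
$$F_\lambda=F+h_\lambda,\qquad h_\lambda=\lambda_1\cos\frac{2\pi x}P+\lambda_2\sin\frac{2\pi x}P+\lambda_3\delta .$$
Write the first variation of $F_\lambda$ at a simple chord as $b_\lambda\,dy-a_\lambda\,dx$. We take $\lambda$ so small that $\sup|h_\lambda|<\eta_0$ and the following holds:

**(S)** For simple chords with $\delta\in\{\eta,\delta_1\}$, $m\le F\le w+3\eta_0$ and $a_\lambda=b_\lambda$, the number $a_\lambda$ has the sign given in Lemma 3.

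This is possible because, on each of two compact sets of chords, the condition says that $(a_\lambda,b_\lambda)$ avoids a closed half-line.

### 4.2. Min-max values

We use singular homology and cohomology with $\mathbb Z_2$ coefficients. Let $B=\partial D\times(0,P)$ and $B'=B\setminus\{\delta=\delta_0\}$. Then $H_n(B,B')=\mathbb Z_2$ for $n=1,2$. The endpoint map $e=(x,\delta)$ sends $(X,Y)$ to $(B,B')$.

Call a set $V$ with $Y\subset V\subset X$ *$n$-essential* if $e_*:H_n(V,Y)\to H_n(B,B')$ is nonzero. For $c\ge2m$, the set
$$X^c=\{\gamma\in X:F_\lambda(\gamma)<c\}\cup Z$$
is open in $X$ and contains $Y$. Define
$$c_n(\lambda)=\inf\{c\ge2m:\ X^c\text{ is }n\text{-essential}\},\qquad n=1,2.$$

For $c\le3m-\eta_0$, the set $X^c$ misses $\{\delta=\delta_0\}$ by (2), so it is not essential. On the other hand, $X^{w+2\eta_0}$ is 2-essential because it contains the restricted sweepout. It is 1-essential because it contains a segment of that sweepout joining the two boundary circles. Therefore
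$$2m<c_n(\lambda)\le w+2\eta_0,\qquad |c_n(\lambda)-c_n(0)|\le\sup|h_\lambda|. \tag{3}$$
Since singular chains have compact support,
$$X^{c_n(\lambda)}\text{ is not }n\text{-essential}. \tag{4}$$

Fix $n$ and $\lambda$, and write $c=c_n(\lambda)$. Let $\mathcal G$ be the compact set of simple chords in $X\setminus Z$ with $F_\lambda=c$. Let $\mathcal K\subset\mathcal G$ be the subset where $a_\lambda=b_\lambda=0$. By (3), $m<F<w+3\eta_0$ on $\mathcal G$. By (S), $\eta<\delta<\delta_1$ on $\mathcal K$.

### 4.3. Deformation

Call an arc *admissible* if it is smooth and is geodesic near both endpoints. We use the following known result.

**Flow theorem** (Edelen [E, Corollary 3.2], as stated in [K1, Theorem B.1]; see [H], [ALT] for constant curvature). *On a compact surface with strictly convex boundary, the curve shortening flow with fixed endpoints, starting from a smooth embedded curve with endpoints on the boundary, has a smooth solution for all $t>0$.*

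We apply it only to admissible arcs. These satisfy all compatibility conditions, so the flow is smooth up to $t=0$. By the strong maximum principle and the Hopf lemma, the evolving curves stay embedded, stay off $\partial D$ except at their ends, and stay transversal there. By standard parabolic theory, the solution on $[0,1]$ depends continuously on the initial arc in the smooth topology.

Let $R(\gamma)\in\mathcal E$ denote the curve at time $1$. Here and below, deformed curves are reparametrized with constant speed.

**Proposition 4.** *For every open $N\subset X$ containing $\mathcal K$, the set $X^c\cup N$ is $n$-essential.*

*Proof.* As in [K1], we combine the flow with ambient vector fields. The signs in (S) allow us to choose the fields compatibly with the pair $(X,Y)$.

*Step 1: moving the endpoints.* For each $\sigma\in\mathcal G\setminus N$ there is a smooth vector field $V_\sigma$ on $D$, tangent to $\partial D$, such that at $\sigma$:

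* $dF_\lambda[V_\sigma]<0$;
* $d\delta[V_\sigma]>0$ if $\delta(\sigma)=\eta$, or if $\delta(\sigma)=\delta_1$ in case 1;
* $d\delta[V_\sigma]<0$ if $\delta(\sigma)=\delta_1$ in case 2.

Indeed, the velocities of the two endpoints can be prescribed freely. If $a_\lambda\ne b_\lambda$, the covectors $b_\lambda dy-a_\lambda dx$ and $d\delta=dy-dx$ are independent. If $a_\lambda=b_\lambda$, then $dF_\lambda=a_\lambda\,d\delta$ with $a_\lambda\neq0$, and (S) gives the required signs.

First variations are continuous on $\mathcal E$. So these inequalities hold with a uniform margin on a neighborhood $O_\sigma$ of $\sigma$. Shrink $O_\sigma$ so that on it the length is bounded, $F>m$, and $\delta$ is bounded away from each of the values $\eta,\delta_1$ that differs from $\delta(\sigma)$.

By compactness there are finitely many $\sigma_i$, and continuous functions $\chi_i:\mathcal E\to[0,1]$ supported in $O_{\sigma_i}$, such that $\chi=\sum\chi_i$ is positive on $\mathcal G\setminus N$. Let $\Psi_t(\gamma)$ be the image of $\gamma$ under the time-$t$ flow of the vector field $\sum\chi_i(\gamma)V_{\sigma_i}$. Taylor's formula gives constants $\mu,C>0$ with
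$$F_\lambda(\Psi_t\gamma)\le F_\lambda(\gamma)-\mu t\chi(\gamma)+Ct^2\chi(\gamma)^2\qquad(0\le t\le1).$$

If $\delta(\gamma)$ is within a fixed small distance of $\eta$ or $\delta_1$, only fields with $\delta(\sigma_i)$ equal to that value are active. The same Taylor estimate then shows that, for small $t$, $\delta$ changes only in the prescribed direction. The remaining arcs cannot reach these two values of $\delta$ in a short time. Arcs with $F<m$ do not move.

Hence there is $\tau>0$ such that $\Psi_t$ maps $(X,Y)$ into itself for $0\le t\le\tau$, and $\Psi_\tau$ strictly decreases $F_\lambda$ wherever $\chi>0$. Where $\chi=0$ it is the identity. It follows that
$$O=\{\gamma\in X:\Psi_\tau(\gamma)\in X^c\cup N\}$$
is open in $X$ and contains $X^c\cup\mathcal G$.

*Step 2: there is $\epsilon>0$ such that $R(\gamma)\in O$ for every admissible $\gamma\in X^{c+\epsilon}$.*

Suppose instead that $\gamma_j\in X^{c+1/j}$ are admissible and $R(\gamma_j)\notin O$. The flow fixes endpoints and does not increase length. So $\gamma_j\notin Z$ and
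$$c\le F_\lambda(R(\gamma_j))\le F_\lambda(\gamma_j)<c+1/j .$$
Let $k$ be the geodesic curvature along the flow of $\gamma_j$, and put $E_j(t)=\int k^2ds$. Since $\ell'=-E_j$, we have $\int_0^1E_j\,dt<1/j$.

We now use an estimate of the type in Grayson [G]. Along the flow, $k_t=k_{ss}+k^3+Kk$, and $k=0$ at the fixed endpoints. Hence
$$E_j'=-2\int k_s^2+\int k^4+2\int Kk^2 .$$
From $\sup k^2\le2E_j^{1/2}\|k_s\|_{L^2}$ we get $\int k^4\le2\int k_s^2+E_j^3/2$. Thus $E_j'\le CE_j+E_j^3$, with $C$ independent of $j$. Since $E_j<1/j$ at some time in $[0,1]$, it follows that $E_j(1)\to0$.

The curves $R(\gamma_j)$ have bounded length and $\eta\le\delta\le\delta_1$. So a subsequence converges in $C^1$ to a geodesic with distinct endpoints on $\partial D$. By Lemma 1 the limit is a simple chord, and it has $F_\lambda=c$. It therefore lies in $\mathcal G\subset O$. This is a contradiction, since $O$ is open.

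*Step 3: conclusion.* The set $X^{c+\epsilon}$ is $n$-essential. So there is a compact pair $(\Sigma,\Sigma_0)\subset(X^{c+\epsilon},Y)$ on whose $n$-th homology $e_*$ is nonzero.

There is a map $\iota$ from $\Sigma$ to the admissible arcs that is continuous into the smooth topology, preserves endpoints, and is arbitrarily $C^1$-close to the inclusion. To construct it, identify $D$ with the Euclidean disk and replace each arc by its Bernstein polynomial of a fixed high degree. This preserves endpoints and converges in $C^1$, uniformly on $\Sigma$. Then, on parameter intervals of length $r$ at the two ends, interpolate by a cutoff to the geodesic with the same position and velocity at the endpoint. This changes the curve by $O(r)$ in $C^1$.

We may thus assume that $\iota$ maps $(\Sigma,\Sigma_0)$ into $(X^{c+\epsilon},Y)$. Then $\Psi_\tau\circ R\circ\iota$ maps $(\Sigma,\Sigma_0)$ into $(X^c\cup N,Y)$. The maps $e\circ\Psi_t\circ R\circ\iota$, for $0\le t\le\tau$, form a homotopy of maps of pairs into $(B,B')$ that starts at $e$. Hence $X^c\cup N$ is $n$-essential. ∎

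### 4.4. Existence and index

By (4) and Proposition 4, $\mathcal K\neq\emptyset$. At a critical chord of $F_\lambda$, the second variation in terms of the normal component $f$ has the form
$$\int_0^\ell(f'^2-Kf^2)\,ds+q_0f(0)^2+q_1f(\ell)^2. \tag{5}$$
The coefficients $q_0,q_1$, and hence the eigenvalues, depend continuously on the chord and on $\lambda$. The null space consists of the normal Jacobi fields that satisfy the linearized boundary conditions $da_\lambda=db_\lambda=0$. These are separated Robin conditions, so the nullity is at most one.

The normal Jacobi fields form the tangent space of $U$. So a critical chord is nondegenerate exactly when it is a regular zero of $(a_\lambda,b_\lambda):U\to\mathbb R^2$. The derivative of $(a_\lambda,b_\lambda)$ with respect to $\lambda$ is everywhere surjective. By Sard's theorem, all critical chords are nondegenerate for almost every $\lambda$. For such $\lambda$ the set $\mathcal K$ is finite. We claim that it contains a chord of index $n$.

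Let $\sigma\in\mathcal K$ have index $i$. Choose coordinates $[0,1]\times(-1,1)$ on a neighborhood of $\sigma$ in which $\sigma$ is $[0,1]\times\{0\}$ and $\partial D$ is $\{0,1\}\times(-1,1)$. The arcs near $\sigma$ are the graphs of small functions $u\in C^1[0,1]$.

In this chart, $F_\lambda$ is the integral of a smooth Lagrangian, with positive second derivative in $u'$, plus a smooth function of $(u(0),u(1))$. So its Hessian, as a quadratic form on $H^1$, depends continuously on $u\in C^1$.

Write $C^1[0,1]=V^-\oplus V^+$, where $V^-$ is the $i$-dimensional negative eigenspace of the Hessian at $0$ and $V^+$ is its $L^2$-orthogonal complement. The Hessian at $0$ is $H^1$-coercive on $V^+$. Hence, on a product $N_\sigma=B^-\times B^+$ of small open balls, $F_\lambda(u^-,u^+)$ is strictly concave in $u^-$ and convex in $u^+$. In particular,
$$F_\lambda(0,u^+)\ge c,\qquad F_\lambda(u^-,0)<c\quad\text{for }u^-\ne0.$$
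By convexity, scaling $u^+$ to zero is a deformation retraction of $N_\sigma\cap X^c$ onto $B^-\setminus\{0\}$. Therefore
$$H_n(N_\sigma,N_\sigma\cap X^c)\cong H_n(B^-,B^-\setminus\{0\}),$$
which vanishes unless $i=n$.

Take the $N_\sigma$ disjoint and contained in $\{\eta<\delta<\delta_1\}$, and let $N$ be their union. If no $\sigma\in\mathcal K$ had index $n$, excision would give $H_n(X^c\cup N,X^c)=0$. Then $H_n(X^c,Y)\to H_n(X^c\cup N,Y)$ would be onto, so $X^c$ would be $n$-essential by Proposition 4. This contradicts (4) and proves the claim.

Now let $\lambda\to0$ through generic values. By (3), compactness, and continuity of the eigenvalues of (5), we obtain $\theta$-chords $\gamma_1,\gamma_2$ with
$$F(\gamma_n)=c_n(0),\qquad\operatorname{ind}\gamma_n\le n\le\operatorname{ind}\gamma_n+\operatorname{nul}\gamma_n. \tag{6}$$
By (3), they satisfy $Q<L^\theta(\gamma_n)<W+\varepsilon$.

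### 4.5. Multiplicity

Take $\lambda=0$ and write $c_n=c_n(0)$. We use the Lusternik–Schnirelmann cup product argument. Let $\zeta$ generate $H^1(B,B')$ and let $\xi$ generate $H^1(B)$. Then $\zeta\smile\xi$ generates $H^2(B,B')$.

A set $V$ is 1-essential exactly when $e^*\zeta\ne0$ in $H^1(V,Y)$. It is 2-essential exactly when $e^*(\zeta\smile\xi)\ne0$ in $H^2(V,Y)$. Hence $c_1\le c_2$. If $c_1<c_2$, the proof is complete.

Suppose that $c_1=c_2=c$, and that some $p\in\partial D$ is not the initial point of any chord in $\mathcal K$. Then $N=\{\gamma\in X:x\ne p\}$ is an open set containing $\mathcal K$. Put $V=X^c\cup N$.

By (4), $e^*\zeta$ vanishes on $(X^c,Y)$, so it lifts to $H^1(V,X^c)$. The class $e^*\xi$ vanishes on $N$, so it lifts to $H^1(V,N)$. Their product therefore lifts to $H^2(V,X^c\cup N)=0$. So $V$ is not 2-essential, contrary to Proposition 4.

Thus, if $c_1=c_2$, the whole circle $\{\alpha=\theta(x)\}$ consists of $\theta$-chords with $F=c$. Each has nullity exactly one, so the index is constant along the circle. By (6) this index is $1$. Any two chords of the circle then serve as $\gamma_1,\gamma_2$. This proves Theorem B. ∎

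**Proof of Corollary C.** Fix a sweepout, and let $\Lambda$ be $P$ plus the supremum of its lengths. Then $W\le\Lambda$ for every $\theta$.

Lassos have length at least the injectivity radius of $M$. So, by Lemma 1(a) and (b), the critical lassos of length at most $\Lambda$ form a compact set. Their angles lie in a compact interval $J\subset(0,\pi/2)$. Case 1 of Theorem B applies below $J$, and case 2 applies above $J$. ∎

## 5. Sharpness

In this section $\theta$ is constant.

**The constant in Theorem A.** We use Ko's rounded cones [K1, Section 6]. Let $0<k_0\le2\theta$. Consider the metric $dr^2+f(r)^2d\varphi^2$ on $\{r\le r_1\}$, where $f$ is smooth and concave, $f(r)=r$ near $0$, and $f'=k_0/2\pi$ for $r\ge1$. For $r_1>1$ we have $K\ge0$, $\kappa>0$, $\int\kappa=k_0$ and $\int K=2\pi-k_0$.

The part $r\ge1$ is a piece of a flat cone of total angle $k_0$. If $r_1$ is large, a geodesic leaving the boundary at angle $\theta$ stays in this part. It develops to a straight segment subtending the angle $2\theta$ at the apex. The two points of this segment at angles $\pm k_0/2$ from its midpoint coincide on the cone. So there is no $\theta$-chord.

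The choice $k_0=2\theta$ shows that Theorem A fails if equality is allowed. Together with Theorem A, these examples settle Ko's question completely. For $k_0\in(0,\pi)$ and $\theta\in(0,\pi/2)$, every disk with $K\ge0$, $\kappa>0$ and $\int\kappa\ge k_0$ has a $\theta$-chord **if and only if** $\theta<k_0/2$.

**The inequalities in Theorem B.** On a rotationally symmetric disk, there is no $\theta$-chord when $\theta$ is the angle of a critical lasso, because every geodesic leaving the boundary at that angle is a lasso. On the cone above with $k_0=2\theta$, the critical lassos form a nonempty set, which is compact by Lemmas 1 and 2. Take the contact angle to be the smallest of their angles, and then the largest. This shows that neither case 1 nor case 2 can be weakened to a non-strict inequality.

**The number two.** Take a spherical cap with $\int K<\pi$, with metric $g$ and polar coordinates $(r,\varphi)$. The geodesic $\gamma_x$ with data $(x,\theta)$ is a $\theta$-chord for every $x$. Along it, $\varphi$ stays within $\pi/2$ of its value $\varphi_x=2\pi x/P+\text{const}$ at the midpoint.

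Let $u=\psi(r)\cos\varphi$, where $\psi\ge0$ is smooth, vanishes near the center and near the boundary, and is positive at the midpoints of the $\gamma_x$. By reflection symmetry, $\int_{\gamma_x}u=C\cos\varphi_x$ with $C>0$.

For the metric $e^{2\epsilon u}g$, let $G_\epsilon(x)$ be the value of $F$ on the simple chord with data $(x,\theta)$. Since each $\gamma_x$ is critical,
$$G_\epsilon(x)=\text{const}+\epsilon C\cos\varphi_x+O(\epsilon^2)\quad\text{in }C^2 .$$
So $G_\epsilon'$ has exactly two zeros for small $\epsilon\ne0$. By (1), $G_\epsilon'=(\cos\beta-\cos\theta)\,y'(x)$, and $y'(x)>0$ for small $\epsilon$. Hence this disk has exactly two $\theta$-chords, although it has $K>0$, $\kappa>0$ and $\int\kappa>\pi$.
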